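\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rem}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Filtrations of Anosov endomorphisms: standardness and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A noninvertible Anosov map of the two-dimensional torus with constant Jacobian and a contracting direction generates a homogeneous filtration, all finite fragments of which are Bernoulli. We prove that this filtration is ergodic, and that it is standard if and only if the map is conjugate to a linear one. For an open and dense set of maps we solve the isomorphism problem: every isomorphism between two such filtrations is asymptotic to a periodic sequence of bi-Lipschitz homeomorphisms intertwining the maps. Thus the filtration alone determines the map, up to conjugacy and passage to a power.
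\end{abstract}

\section{Introduction}

By a filtration we mean a sequence of $\sigma$-algebras
$$\mathfrak A_0\supset\mathfrak A_1\supset\mathfrak A_2\supset\cdots$$
in a Lebesgue space, with $\mathfrak A_0$ the full $\sigma$-algebra, or the corresponding sequence of measurable partitions $\xi_n$. It is ergodic if $\bigcap_n\mathfrak A_n$ is trivial. It is $d$-adic if almost every element of $\xi_n$ consists of $d^n$ points of equal conditional measure. A $d$-adic filtration is standard, or Bernoulli, if it is generated by a sequence of independent random variables.

No finite fragment distinguishes two $d$-adic filtrations, and yet, as Vershik discovered \cite{V70}, an ergodic one need not be standard. In \cite{V} he calls for a study of the filtrations finitely isomorphic to a Bernoulli one, asks which stationary Markov chains with infinitely many states are standard, and points to the connection with the isomorphism problem of ergodic theory. The classical nonstandard examples come from combinatorial constructions and from random walks in random scenery, and they are told apart by invariants of entropy type \cite{V95,HHR,VG}.

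We answer these questions for a basic class of smooth systems. An Anosov endomorphism $f$ of the two-dimensional torus with Jacobian $\pm d$ generates the $d$-adic filtration $\{f^{-n}\mathfrak A_0\}$. We show that {\it this filtration is standard only if $f$ is conjugate to a linear map} (Theorem~\ref{standard}), although the natural extension of $f$ is always Bernoulli. The main result (Theorem~\ref{rigid}) says that {\it for an open and dense set of maps, isomorphism of the filtrations of $f$ and $g$ forces a bi-Lipschitz conjugacy between $f^p$ and $g^p$ for some $p$}. The isomorphism is assumed to be neither continuous nor equivariant. Both the topology and the dynamics are recovered from the $\sigma$-algebras.

The source of this rigidity is that the unstable direction at a point depends on the choice of its past. Because of this, nearby points separate along most of their pasts, so the iterated Kantorovich metrics detect small Euclidean discs. An isomorphism must respect these discs, and hence many families of unstable curves at once. A map that respects three families of parallel lines is affine.

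\section{Filtrations of preimages and unstable directions}

\subsection{Anosov endomorphisms with constant Jacobian}

Let $\T=\mathbb R^2/\mathbb Z^2$, with area $\mu$, distance $|x-y|$, and discs $B(x,R)$. For nearby points, $y-x$ denotes the shortest vector from $x$ to $y$. Fix an integer $d\ge2$. The letters $C,c$ stand for positive constants, and $a\asymp b$ means $c\le a/b\le C$.

\begin{Def}
The class $\A_d$ consists of the $C^2$ maps $f:\T\to\T$ with $|\det Df|\equiv d$ that have a continuous invariant line field $E^s$ with
$$J_n(x):=\|Df^n(x)|_{E^s}\|\le Ce^{-cn}.$$
The {\it filtration of $f$} is the sequence of partitions $\xi_n$ into the fibers of $f^n$.
\end{Def}

Such a map preserves $\mu$, and its filtration is $d$-adic. It is the tail filtration of the stationary Markov chain $x_n=f^nx_0$, whose cotransition probabilities equal $1/d$. We identify $\T/\xi_n$ with $\T$ by means of $f^n$.

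We use the following facts of hyperbolic theory \cite{P,QXZ}. Hyperbolicity persists, with locally uniform constants, under $C^1$-small perturbations. The field $E^s$ is H\"older and depends continuously on $f$. The measure $\mu$ is the equilibrium state for the unstable Jacobian, so $f$ is mixing and its natural extension is Bernoulli. Its entropy is
$$\chi=\lambda+\log d,\qquad\text{where}\quad \lambda=\lambda(f)=-\int\log J_1\,d\mu>0 .$$

Put $U_n(x)=\|Df^n(x)\|$. In orthonormal frames whose first vector lies in $E^s$, the matrix $Df^n$ is triangular with diagonal $\pm J_n$, $\pm d^n/J_n$. Summing a geometric series, we see that its remaining entry is $O(d^n/J_n)$. Hence
\begin{equation}\label{U}
U_n\asymp d^n/J_n,\qquad U_{n+k}(x)\asymp U_n(x)U_k(f^nx),\qquad U_n\ge cd^n .
\end{equation}
We also have bounded distortion: for some $\delta_0>0$,
\begin{equation}\label{dist}
|x-y|\le\frac{\delta_0}{U_n(x)}\ \Longrightarrow\ U_n(y)\asymp U_n(x),\quad |f^nx-f^ny|\le CU_n(x)|x-y|.
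\end{equation}
Indeed, by induction on $k\le n$, throughout this disc $|f^kx-f^ky|\le C\delta_0d^{k-n}$ and $U_k(y)\asymp U_k(x)$, because $\log J_1$ is H\"older.

Finally, fix $\Lambda>1$ such that, for every $j\ge1$, the first and second derivatives of $f^j$ and of its inverse branches are at most $\Lambda^j$.

\subsection{The random unstable direction}

A {\it past} of $x$ is a sequence $b=(b_k)_{k\ge0}$ with $b_0=x$ and $fb_{k+1}=b_k$. A random past is obtained by choosing each preimage uniformly. If lines at the points $b_n$ make angles with $E^s$ bounded away from zero, then their images under $Df^n(b_n)$ converge to a line $E^u(b)$, which depends only on $b$. It is continuous in $b$ and uniformly transverse to $E^s$. For $v=v^s+v^u\in E^s(x)\oplus E^u(b)$,
\begin{equation}\label{split}
|Df^n(b_n)^{-1}v|\asymp \frac{|v^s|}{J_n(b_n)}+\frac{|v^u|}{U_n(b_n)} .
\end{equation}
On a disc around $x$, the past $b$ determines inverse branches $\varphi_k$ of $f^k$ with $\varphi_kx=b_k$, and hence a line field $E^u_b$.

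\begin{Prop}\label{C1}
The fields $E^u_b$ are $C^1$, with uniformly bounded derivatives. If $f_t=f\circ\psi_t$, where $\psi_t$ is a smooth family of area-preserving diffeomorphisms with $\psi_0=\mathrm{id}$, then they are jointly $C^1$ in the point and in small $t$. For $X=\partial_t\psi_t|_{t=0}$, the angular velocity of $E^u(b)$ at $t=0$ is
\begin{equation}\label{var}
\sum_{k\ge1}\gamma_k\big(DX(b_k)\big)+O(\|X\|_{C^0}),
\end{equation}
where $\gamma_k$ is a linear functional of norm $O(d^{-k})$ that does not vanish on infinitesimal rotations.
\end{Prop}

\begin{proof}
Take a smooth line field $V$ transverse to $E^s$. Then $E^u_b$ is the uniform limit of $Df^n(\varphi_n)V(\varphi_n)$, a composition of $n$ projective maps. Differentiate it by the chain rule. The term that comes from moving $\varphi_k$ contains the factor $\|D\varphi_k\|=O(1/J_k)$ and the contraction of angles by the subsequent maps, which is $O(J_k/U_k)$. So this term is $O(d^{-k})$, and the derivatives converge uniformly.

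For the parameter, the velocity of $\varphi_k$ is $O(\|X\|_{C^0}/J_k)$, which gives the second summand of \eqref{var}. In addition, $DX(b_k)$ turns the unstable line at $b_k$, and this turn is then contracted by $Df^k$. This gives $\gamma_k$.
\end{proof}

Let $\nu_x$ be the distribution of $E^u(b)$ for a random past of $x$. It depends weakly continuously on $x$. Let $\omega_x(\alpha)$ be the largest $\nu_x$-mass of a closed arc of length $2\alpha$.

\begin{Def}
A point $x$ is {\it special} if $E^u(b)$ is the same for all its pasts. A map is {\it special} if all points are special, and {\it nowhere special} if none is.
\end{Def}

\begin{Prop}\label{atoms}
If $f$ is not special, then $\omega_x(\alpha)\to0$ as $\alpha\to0$ for almost every $x$. If $f$ is nowhere special, the convergence holds uniformly in $x\in\T$.
\end{Prop}

\begin{proof}
We use Furstenberg's argument with the largest atom \cite{F}. Let $p(x)$ be the mass of the largest atom of $\nu_x$; this function is upper semicontinuous. Since $\nu_x=d^{-1}\sum_{fy=x}Df(y)_*\nu_y$, we have $p\circ f\le\E(p\mid\mathfrak A_1)$. The integrals are equal, so equality holds almost everywhere. Comparing $L^2$ norms gives $p=p\circ f$. Thus $p$ equals a constant $p_0$ almost everywhere.

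Suppose that $p_0>0$. Take $x$ such that $p=p_0$ at $x$ and at all its iterated preimages, and let $\ell$ be an atom of $\nu_x$ of mass $p_0$. Its pullbacks along any past $b$ must also be atoms of mass $p_0$. So they are unstable lines, uniformly transverse to $E^s$, and therefore $\ell=E^u(b)$. Hence almost every point is special, and by continuity $f$ is special.

If $\max p>0$, the same argument shows that a point of maximum is special. So for a nowhere special map no $\nu_x$ has atoms, and uniformity follows from compactness.
\end{proof}

The dependence of $E^u$ on the past goes back to \cite{P}. For related dichotomies concerning the number of unstable directions, see \cite{MT}.

\subsection{Chains and the zero--one law}

Call two points {\it $(G,j,r)$-linked} if they have the form $f^jz$, $f^jz'$ with $z,z'\in G$ and $|z-z'|\le r/U_j(z)$. The next statement is a version of Hopf's argument, with two unstable foliations in place of a stable and an unstable one.

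\begin{Prop}\label{chain}
For every $\alpha>0$ there are $K,R_0>0$ with the following property. Let $\omega_x(\alpha)\le1/100$, $R\le R_0$, $D=B(x,KR)$, and $j\ge1$. For a measurable set $G$ put
$$\beta=\mu(f^{-j}D\setminus G)/\mu(D).$$
Then $B(x,R)$ contains a set $E$, with complement of area at most $K^3\beta R^2$, any two points of which are joined by a chain of three $(G,j,KR)$-links.
\end{Prop}

\begin{proof}
For a past $b$ of $x$ let $D_b=\{y\in D:\varphi_jy\in G\}$. The mean of $\mu(D\setminus D_b)$ is $\beta\mu(D)$, so $\mu(D\setminus D_b)\le2\beta\mu(D)$ with probability at least $1/2$. Hence two pasts $b,b'$ with this property have unstable lines at an angle greater than $\alpha$.

By Proposition~\ref{C1}, the integral curves of $E^u_b$ and $E^u_{b'}$ near $x$ are the coordinate lines of a chart $(s,t)$ whose size and bi-Lipschitz constant are controlled by $\alpha$. If $K$ is large and $R_0$ is small, some coordinate square $Q$ satisfies $B(x,R)\subset Q\subset D$. Put $E'=Q\cap D_b\cap D_{b'}$. Choose a line $s=s_0$ on which the complement of $E'$ has at most the average length, and set
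$$E=\{(s,t)\in E'\cap B(x,R):(s_0,t)\in E'\}.$$
This set has the required area. Two of its points are joined by the chain $(s,t)$, $(s_0,t)$, $(s_0,t')$, $(s',t')$. Consecutive points lie on an unstable arc of length $O(R)$. By \eqref{dist} and \eqref{split}, the corresponding branch $\varphi_j$ sends this arc to an arc of length $O(R/U_j(z))$ with endpoints $z,z'\in G$.
\end{proof}

We say that sets $G_n$ are {\it large} if $\mu(G_n)\to1$. Assertions about large sets are meant for all sufficiently big $n$.

\begin{Prop}\label{exact}
If $f$ is not special, its filtration is ergodic.
\end{Prop}

\begin{proof}
Let $A=f^{-n}A_n$ for all $n$. By Lusin's theorem and a diagonal choice, there are large sets $G_n$ such that $1_A(z)=1_A(z')$ whenever $z,z'\in G_n$ and $|z-z'|\le1/n$. By Propositions~\ref{atoms} and~\ref{chain}, almost every point is the center of a disc on which $1_{A_n}$ is constant outside a set of area $o(1)$. So the sequence $1_{A_n}$ is precompact in $L^2$. Mixing now gives
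$\mu(A)=\int1_A\cdot(1_{A_n}\circ f^n)\,d\mu\to\mu(A)^2$.
\end{proof}

\section{Standardness: iterated metrics, repulsion, linearity}

\subsection{Iterated metrics}

The preimages of $x$ of orders $0,\dots,n$ form a $d$-ary tree. A {\it coupling of depth $n$} of points $x,y$ is an isomorphism of their trees. Given a coupling, let $x=x_n,x_{n-1},\dots,x_0$ be a uniformly chosen branch of the first tree and $y=y_n,\dots,y_0$ its image. Transferring the flat metric $n$ times by Kantorovich's rule, as in \cite{V}, gives
$$\rho_n(x,y)=\min\E|x_0-y_0|,$$
the minimum being over all couplings. Vershik's criterion \cite{V95,V} states that the filtration is standard if and only if $\iint\rho_n\,d\mu\,d\mu\to0$.

\subsection{Repulsion from the diagonal}

\begin{Prop}\label{repel}
Let $f$ be nonspecial, $0<\kappa<\lambda(f)$, and $\beta>0$. There are $\varepsilon>0$ and, for all sufficiently big $n$, sets $H_n$ with $\mu(H_n)\ge1-\beta$ such that, whenever $x\in H_n$ and $|x-y|\ge e^{-\kappa n}$, every coupling of depth $n$ satisfies
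$$\PP\{|x_0-y_0|\le\varepsilon\}\le1/2 .$$
If $f$ is nowhere special, then for some $\kappa>0$ one can take $H_n=\T$.
\end{Prop}

\begin{proof}
Put $a_m(x)=\min_{|v|=1}\E\log|Df^m(b_m)^{-1}v|$, where $b$ is a random past of $x$. Use \eqref{split} when the angle between $v$ and $E^u(b)$ exceeds $\alpha$, and the lower bound $\Lambda^{-m}$ otherwise. For small $\alpha$ this gives
$$a_m(x)\ge-\E\log J_m(b_m)+\log(c\alpha)-2m\,\omega_x(\alpha)\log\Lambda .$$
By Proposition~\ref{atoms}, choosing first $\alpha$ and then $m$, we obtain $\int a_m\,d\mu>m\kappa+2\eta$ for some $\eta>0$. In the nowhere special case we even obtain $\min a_m>m\kappa+2\eta$ for a suitable $\kappa>0$.

Choose $\delta\in(0,1)$ so small that, if $|x-y|\le\delta$, then for all $x'\in f^{-m}x$ and $y'\in f^{-m}y$,
\begin{equation}\label{step}
|x'-y'|\ge e^{-\eta}\,|Df^m(x')^{-1}(y-x)| .
\end{equation}
For $x',y'$ on the same inverse branch this follows from smoothness. On different branches the left side is bounded away from zero.

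Now fix a coupling. Since $x\ne y$, we have $x_k\ne y_k$ for all $k$. For $1\le l\le n/m$ let $v_l$ be a unit vector pointing from $x_{lm}$ to $y_{lm}$, and put
$$\zeta_l=\log|Df^m(x_{(l-1)m})^{-1}v_l|.$$
Then $|\zeta_l|\le m\log\Lambda$ and $\E(\zeta_l\mid x_{lm})\ge a_m(x_{lm})$.

Let $i_0$ be a large integer, $n\ge mi_0$, and $\varepsilon=\delta\Lambda^{-mi_0}e^{-\kappa m}$. Suppose that $|x_0-y_0|\le\varepsilon$. Let $i\le n/m$ be the largest integer such that $|x_{lm}-y_{lm}|\le\delta$ for all $l\le i$. Then $i\ge i_0$. Either the distance at level $(i+1)m$ exceeds $\delta$, or $n<(i+1)m$. In both cases, since $f$ is Lipschitz,
$$|x_{im}-y_{im}|\ge\delta\Lambda^{-m}e^{-\kappa m(i+1)}\ge\varepsilon e^{-\kappa mi}.$$
By \eqref{step}, $\sum_{l=1}^i(\zeta_l-\eta)\le\kappa mi$. Consequently, for some $i\in[i_0,n/m]$ at least one of the following holds:
$$\sum_{l=1}^i\big(\zeta_l-\E(\zeta_l\mid x_{lm})\big)\le-\eta i,\qquad
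\sum_{l=1}^ia_m(f^{lm}x_0)\le(m\kappa+2\eta)i .$$

Read in decreasing order of $l$, the first sum consists of bounded martingale differences. By Azuma's inequality, the first alternative has probability at most $\sum_{i\ge i_0}e^{-ci}\le1/4$ if $i_0$ is large. The points $x_0$ that satisfy the second inequality for some $i\ge i_0$ form a set $Z$. By the ergodic theorem for $f^m$, we have $\mu(Z)\le\beta/4$ if $i_0$ is large. Let $H_n$ consist of those $x$ for which at most a quarter of $f^{-n}x$ lies in $Z$. In the nowhere special case $Z$ is empty.
\end{proof}

The averaged backward expansion $a_m$ is the tool by which Andersson, Carrasco, and Saghin \cite{ACS} construct nonuniformly hyperbolic endomorphisms. Repulsion from the diagonal is classical for two points driven by the same noise \cite{BS}. Here it holds under every coupling.

\subsection{Characterization of standard filtrations}

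\begin{Th}\label{standard}
The filtration of every $f\in\A_d$ is ergodic. The following conditions are equivalent:

{\rm(i)} the filtration is standard;

{\rm(ii)} $f$ is special;

{\rm(iii)} $f$ is topologically conjugate to a linear map $A\in\A_d$.
\end{Th}

\begin{proof}
If $f$ is not special, Proposition~\ref{repel} gives $\liminf\iint\rho_n\ge(1-\beta)\varepsilon/2>0$. So (i) implies (ii). It is known that a special Anosov endomorphism of a torus is topologically conjugate to its linear part, which is hyperbolic with the same stable dimension \cite{AH,MoT}. So (ii) implies (iii).

Assume (iii). The matrix $A$ has an eigenvalue of modulus in $(0,1)$, so it has no rational eigenlines. The closure of $\bigcup_n\ker A^n$ is an infinite closed invariant subgroup, and hence is all of $\T$. The image of $\mu$ under the conjugacy has uniform conditional measures on the cosets of each $\ker A^n$. It is therefore invariant under a dense subgroup, and equals $\mu$. Thus we may assume that $f=A$. For any $x'\in A^{-n}x$ and $y'\in A^{-n}y$, translation by $y'-x'$ defines a coupling. So $\rho_n$ does not exceed the covering radius of $\ker A^n$, which tends to zero. This proves (i).

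Standard filtrations are ergodic, and Proposition~\ref{exact} covers the others.
\end{proof}

An endomorphism with a nonstandard dy\-ad\-ic filtration and a Ber\-noul\-li natural extension was constructed by Hoffman and Rudolph \cite{HR}. We shall see that in $\A_d$ this behavior is the rule. By contrast, rational maps with their measures of maximal entropy are one-sided Bernoulli \cite{HH}. For exactness and the one-sided Bernoulli property of linear toral maps, see \cite{L} and the references there. For a characterization of (ii) by periodic data, see \cite{AGGS}.

\section{Isomorphism of nonstandard filtrations}

\subsection{The rigidity theorem}

Let $f,g\in\A_d$. An isomorphism of their filtrations is an automorphism $\Phi$ of $(\T,\mu)$ that sends the fibers of $f^n$ to the fibers of $g^n$ for every $n$. It induces automorphisms $\Phi_n$ of the quotients, with
$$\Phi_0=\Phi,\qquad \Phi_{n+1}\circ f=g\circ\Phi_n .$$
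We discard null sets, together with their trees of preimages, so that at all remaining points these identities hold and the maps $\Phi_k$ send the tree of $x$ isomorphically onto the tree of $\Phi_nx$.

\begin{Th}\label{rigid}
Let $f,g\in\A_d$ be nowhere special. Their filtrations are isomorphic if and only if there is a periodic sequence of area-preserving bi-Lipschitz homeomorphisms $h_n$ of $\T$ such that
$$h_{n+1}\circ f=g\circ h_n .$$
For every isomorphism $\Phi$, this sequence can be chosen so that $\int|\Phi_n-h_n|\,d\mu\to0$.
\end{Th}

If $p$ is the period, then $h_0$ conjugates $f^p$ to $g^p$. Sufficiency is clear, since $h_0$ is itself an isomorphism of the filtrations. The next three subsections prove the remaining assertions. The constants $\Lambda$ and $\delta_0$ will be common to $f$ and $g$, and a superscript on $U_n$ indicates the map.

\subsection{Continuity at the critical scale}

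\begin{Prop}\label{micro}
Let $\Phi$ be an isomorphism between the filtrations of nonspecial maps $f$ and $g$. Then $\lambda(f)=\lambda(g)=\lambda$. Moreover, there are large sets $G_n$ and numbers $r_n,r_n'=e^{-\lambda n+o(n)}$ such that
\begin{equation}\label{mic}
x,y\in G_n,\ |x-y|\le r_n\quad\Longrightarrow\quad|\Phi_nx-\Phi_ny|\le r_n' .
\end{equation}
\end{Prop}

\begin{proof}
Write $\lambda=\lambda(f)$ and $\lambda'=\lambda(g)$, and fix small $\beta,\eta>0$. Apply Proposition~\ref{repel} to $g$ with $\kappa=\lambda'-\eta$, obtaining $\varepsilon$ and $H_n$. By \eqref{U}, for a large $m$ the function $u(z)=1+\log\|Df^m(z)^{-1}\|$ is positive and has integral less than $m(\lambda+\eta/2)$. Take a compact set of measure greater than $1-\beta$ on which $\Phi$ is continuous. Let $Y_n$ be the part of it where
$$\sum_{0\le l<\lfloor n/m\rfloor}u(f^{lm}z)\le(\lambda+\eta/2)n .$$
For big $n$ we have $\mu(Y_n)\ge1-\beta$. Let $G_n$ consist of those $x$ for which $\Phi_nx\in H_n$ and at least $9/10$ of $f^{-n}x$ lies in $Y_n$. Then $\mu(G_n)\ge1-11\beta$.

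Let $x,y\in G_n$ with $|x-y|\le e^{-(\lambda+\eta)n}$. Couple them by using the same inverse branches for as long as the two points remain close. If $x_0\in Y_n$, downward induction on $l$ gives $|x_{lm}-y_{lm}|\le\Lambda^me^{-\eta n/2}$ for all $l$. Indeed, at such small distances the block of $m$ steps ending at $z$ stretches by at most $e^{u(z)}$.

With probability at least $4/5$, both $x_0$ and $y_0$ lie in $Y_n$. In that case $|\Phi x_0-\Phi y_0|\le\varepsilon$ by uniform continuity. But $\Phi$ carries our coupling to a coupling of $\Phi_nx$ and $\Phi_ny$. Proposition~\ref{repel} therefore gives
$$|\Phi_nx-\Phi_ny|<e^{-(\lambda'-\eta)n}.$$

Cover $\T$ by $Ce^{2(\lambda+\eta)n}$ sets of diameter $e^{-(\lambda+\eta)n}$. Since $\Phi_n$ preserves area,
$$1-11\beta\le Ce^{2(\lambda+\eta)n}e^{-2(\lambda'-\eta)n}.$$
Hence $\lambda'\le\lambda$, and by symmetry $\lambda'=\lambda$. Letting $\beta$ and $\eta$ tend to zero slowly with $n$, we obtain \eqref{mic}.
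\end{proof}

\subsection{Three families of lines}

The next statement is elementary. Its proof combines the self-correction argument of \cite{BLR} with Hyers's stability argument for the Cauchy equation \cite{Hy}. Note that the error in the conclusion does not depend on the size of the exceptional set.

\begin{Prop}\label{web}
For every $\alpha>0$ there is $K$ with the following property. Let $(\ell_1,\ell_2,\ell_3)$ and $(\ell_1',\ell_2',\ell_3')$ be triples of lines through the origin, with angles at least $\alpha$ within each triple. Let $E\subset B(q,KR)\subset\mathbb R^2$ have complement of area at most $\beta R^2$. Let $\Theta:E\to\mathbb R^2$ be measurable, and suppose that
$$x,y\in E,\ y-x\in\ell_i\quad\Longrightarrow\quad\operatorname{dist}(\Theta y-\Theta x,\ell_i')\le\varepsilon .$$
Then on $B(q,R)$, outside a set of area $K\beta R^2$, the map $\Theta$ is within $K\varepsilon$ of an affine map. The linear part $L$ of this map satisfies $\|L\|\,|v|\le K|Lv|$ for all $v$.
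\end{Prop}

\begin{proof}
We may assume that $\beta$ is small. In the source and in the target, choose linear coordinates in which the three lines are $s=0$, $t=0$, and $s+t=0$. Their distortion is bounded in terms of $\alpha$. Translating, rescaling, and taking $K$ large, we arrange that $B(q,R)\subset[-1,1]^2$ and $[-10,10]^2\subset B(q,KR)$. Taking medians along lines, we find measurable functions $u,v,w$ such that almost everywhere on $E$
$$\Theta(s,t)=(u(s),v(t))+O(\varepsilon),\qquad u(s)+v(t)=w(s+t)+O(\varepsilon).$$

Fix any $h\in[0,4]$ and compare the points $(s+h,t)$ and $(s,t+h)$. We obtain
$$u(s+h)-u(s)=v(t+h)-v(t)+O(\varepsilon)$$
on $[-6,6]^2$, outside a set of area $O(\beta)$. Let $a(h)$ be the median of the left side. By Fubini's theorem, each side equals $a(h)+O(\varepsilon)$ outside a subset of $[-6,6]$ of length $O(\beta)$. Choosing $s$ outside three such exceptional sets, we conclude that
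$$a(h+h')=a(h)+a(h')+O(\varepsilon)\qquad\text{for \emph{all} } h,h'\ge0,\ h+h'\le4 .$$

The measurable function $a$ is bounded on a subset of $[0,4]$ of length $3.9$. Every $h\in[0,2]$ is a difference of two points of this subset, so $a$ is bounded on $[0,2]$. Put $k=a(2)/2$, $\tilde a(h)=a(h)-kh$, and $M=\sup_{[0,2]}|\tilde a|$. Since $\tilde a(2)=0$, we have $2\tilde a(h)=\tilde a(2h\bmod2)+O(\varepsilon)$. Hence $2M\le M+O(\varepsilon)$, that is, $M=O(\varepsilon)$.

By Fubini's theorem again, $u(s)-ks$ and $v(t)-kt$ are within $O(\varepsilon)$ of constants on $[-1,1]$, outside sets of length $O(\beta)$. In the chosen coordinates $L$ is multiplication by $k$, which gives the last assertion.
\end{proof}

From now on $f$ and $g$ are nowhere special. We fix $\alpha$ such that $\omega_x(\alpha)\le1/100$ for all $x$ and for both maps.

We shall use the following {\it patching} device. Let $R=R_n\to0$. Suppose that to each $q$ in a large set there corresponds a set $E_q\subset B(q,R)$ whose relative measure tends to $1$ uniformly in $q$. Then there are large sets in which any two points at distance at most $R/2$ belong to a common $E_q$. To see this, translate a square grid of mesh between $R/4$ and $R/2$ so that the proportion of nodes at which $E_q$ is undefined is $o(1)$. Put $E_q=\varnothing$ at these nodes, and remove from $\T$ the sets $B(q,R)\setminus E_q$ for all nodes $q$.

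\begin{Prop}\label{local}
There are constants $C$ and $0<\theta<\theta'$, and large sets on which
\begin{equation}\label{lip}
|x-y|\le e^{-\theta n}\quad\Longrightarrow\quad|\Phi_nx-\Phi_ny|\le C|x-y|+e^{-\theta'n}.
\end{equation}
The same holds for $\Phi_n^{-1}$.
\end{Prop}

\begin{proof}
{\it Step 1. Continuity beyond the critical scale.}
Let $G_n$ be the sets in \eqref{mic}. Choose $\tau_1>0$ with $\tau_1(\lambda+\log\Lambda)<\lambda/2$, and put $j=\lfloor\tau_1n\rfloor$. Apply Proposition~\ref{chain} with $G=G_{n-j}$ and $R=r_{n-j}d^{j/2}$. The mean of $\beta$ over all centers is $1-\mu(G_{n-j})$, so $\beta=o(1)$ for centers in a large set. In each link we have $|z-z'|\le r_{n-j}$, by \eqref{U}. Hence the $\Phi_n$-images of linked points are within $\Lambda^jr'_{n-j}$ of each other. Put $\sigma=\lambda\tau_1$. After patching and decreasing the large sets $G_n$, we have, in addition to \eqref{mic},
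\begin{equation}\label{coarse}
x,y\in G_n,\ |x-y|\le e^{-(\lambda-\sigma)n}\quad\Longrightarrow\quad|\Phi_nx-\Phi_ny|\le e^{-\lambda n/2}.
\end{equation}

{\it Step 2. Affine approximation.}
Let $K$ be the constant of Proposition~\ref{web}. Take $\tau>0$ much smaller than $\sigma$, and now put
$$j=\lfloor\tau n\rfloor,\qquad k=n-j,\qquad R=e^{-\lambda k}d^{j/2},\qquad\varepsilon=e^{-\lambda k}d^{j/4}.$$
If $\tau$ is small enough, then
\begin{equation}\label{scales}
\Lambda^jKR\le e^{-(\lambda-\sigma)k},\quad d^{-j}R+\Lambda^jR^2=o(r_k),\quad \Lambda^je^{-\lambda k/2}=o(1),\quad r_k'=o(\varepsilon).
\end{equation}
Write $D=B(q,KR)$. For centers $q$ in a large set, $G_k$ covers all but a proportion $o(1)$ of $f^{-j}q$ and all but a proportion $o(1)$ of $f^{-j}D$. Fix such a center.

Let $b$ be a random past of $q$. The point $z=\Phi_kb_j$ is uniformly distributed in $g^{-j}(\Phi_nq)$. Continuing it at random, we obtain a random past $b'$ of $\Phi_nq$ under $g$, with $b_j'=z$. Let $\varphi$ be the branch of $f^{-j}$ on $D$ through $b_j$, and put $D_b=\varphi^{-1}G_k$. With probability $1-o(1)$, the point $b_j$ lies in $G_k$ and $D_b$ has relative measure $1-o(1)$ in $D$. Consider such a past.

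For $x\in D_b$, formulas \eqref{coarse} and \eqref{scales} give $|\Phi_k\varphi x-z|\le e^{-\lambda k/2}$. In particular $\Phi_nD_b$ lies in a small disc around $\Phi_nq$, and we may regard $\Phi_n$ as taking values in the plane. Suppose that $x,y\in D_b$ and $y-x\in E^u(b)$. By \eqref{split} and Taylor's formula,
$$|\varphi x-\varphi y|\le C(d^{-j}R+\Lambda^jR^2)\le r_k .$$
So the vector $w=\Phi_k\varphi y-\Phi_k\varphi x$ has length at most $r_k'$. Applying $g^j$ and using \eqref{scales}, we get
$$\Phi_ny-\Phi_nx=Dg^j(z)w+O(|w|).$$
The map $Dg^j(z)$ sends the unstable component of $w$ into $E^u(b')$ and contracts the stable one. Therefore
$$\operatorname{dist}\big(\Phi_ny-\Phi_nx,E^u(b')\big)\le Cr_k'\le\varepsilon/K .$$

Take three independent copies of the pair $(b,b')$. With probability at least $0.94-o(1)$, all three have the above properties, and both triples of unstable lines have angles at least $\alpha$. Apply Proposition~\ref{web} on the intersection of the three sets $D_b$. We obtain a set $E_q\subset B(q,R)$, of relative measure $1-o(1)$, on which $\Phi_n$ is within $\varepsilon$ of an affine map. Denote its linear part by $L_q$.

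{\it Step 3. Bounds on $L_q$.}
The set $\Phi_nE_q$ has area $(\pi-o(1))R^2$ and lies in a disc of radius $\|L_q\|R+\varepsilon$. Since $\varepsilon=o(R)$, we get $\|L_q\|\ge1/2$, and so $|L_qv|\ge|v|/(2K)$ for all $v$. By patching, on large sets
$$|x-y|\le R/2\quad\Longrightarrow\quad|x-y|\le C|\Phi_nx-\Phi_ny|+C\varepsilon .$$
The same reasoning applies to $\Phi^{-1}$, with the same $\tau$. Hence there are large sets $G_n'$ on which
$$|\Phi_nx-\Phi_ny|\le R/2\quad\Longrightarrow\quad|\Phi_nx-\Phi_ny|\le C|x-y|+C\varepsilon .$$

For $q$ in a large set, $E_q\cap G_n'$ has relative measure $1-o(1)$ in $B(q,R)$. Choose $v$ with $|L_qv|=\|L_q\|\,|v|=R/4$. Then $|v|\le R/2$, so $E_q\cap G_n'$ contains two points that differ by $v$. Their images are at distance $R/4+O(\varepsilon)$. Thus $R/4\le CR/\|L_q\|+O(\varepsilon)$, which gives $\|L_q\|\le C$.

Patching once more, we obtain $|\Phi_nx-\Phi_ny|\le C|x-y|+2\varepsilon$ for pairs of points of a large set with $|x-y|\le R/2$. Both $R$ and $\varepsilon/R$ decay at fixed exponential rates, and \eqref{lip} follows.
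\end{proof}

\subsection{Passage to the unit scale}

\begin{Prop}\label{macro}
There are $C,R_1>0$ such that every disc of radius $R\le R_1$ contains sets $E_N$ whose relative measure tends to $1$ as $N\to\infty$ and for which
$$\operatorname{diam}\Phi_NE_N\le CR .$$
The same holds for $\Phi_N^{-1}$.
\end{Prop}

\begin{proof}
We first compare the rates of expansion of $f$ and $g$. Put $\theta''=(\theta+\theta')/2$ and $r=e^{-\theta''n}$. Let $1\le j\le\tau_2n$, where $\tau_2>0$ is so small that $\Lambda^jr=o(e^{-\theta(n+j)})$. Let $w$ be either of the two coordinate vectors of length $r$, and put $y=\Phi_n^{-1}(\Phi_nx+w)$.

The map $x\mapsto y$ preserves $\mu$. So, outside a set of $x$ of measure $o(1)$, uniformly in $j$, Proposition~\ref{local} applies to the pair $\Phi_nx,\Phi_ny$ at level $n$ and to the pair $f^jx,f^jy$ at level $n+j$. Together with Taylor's formula it gives, successively,
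$$|x-y|\le Cr,\qquad|f^jx-f^jy|\le CrU_j^f(x),$$
$$|g^j(\Phi_nx+w)-g^j\Phi_nx|\le CrU_j^f(x).$$
The last left side equals $|Dg^j(\Phi_nx)w|+o(r)$. Using both vectors $w$, we obtain
\begin{equation}\label{growth}
U_j^g(\Phi_nx)\le CU_j^f(x)\quad\text{outside a set of measure }o(1).
\end{equation}
By \eqref{U}, this extends to $j\le Mn$ for any fixed $M$, with another constant $C$: divide $[n,n+j]$ into a bounded number of intervals of length at most $\tau_2n$.

Given $N$, put $n=\lfloor\chi N/(\chi+\theta'')\rfloor$ and $j=N-n$, so that $\chi j=\theta''n+O(1)$. By the ergodic theorem, there is a set $G$ of measure $1-o(1)$ on which \eqref{lip} and \eqref{growth} hold and $U_j^f=e^{\theta''n+o(n)}$. Apply Proposition~\ref{chain} to this set and to the given disc, whose radius $R$ is fixed. For each link,
$$|z-z'|\le KR/U_j^f(z)\le e^{-\theta n},\qquad e^{-\theta'n}\le R/U_j^f(z).$$
Hence \eqref{lip} and \eqref{growth} give
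$$|\Phi_nz-\Phi_nz'|\le CR/U_j^g(\Phi_nz),$$
where $C$ does not depend on the disc. If $CR\le\delta_0$, then \eqref{dist}, applied to $g$, yields $|\Phi_Nf^jz-\Phi_Nf^jz'|=O(R)$. It remains to add up the three links.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Apply Proposition~\ref{macro} to finite covers of $\T$ by smaller and smaller discs. It shows that the sequence $\Phi_N$ is precompact for convergence in measure. It also shows that every limit has essential oscillation at most $CR$ on each disc of radius $R\le R_1$. So every limit is Lipschitz, with a uniform constant, after modification on a null set. The same is true of $\Phi_N^{-1}$. If $\Phi_N\to h$ and $\Phi_N^{-1}\to h'$ along a subsequence, then $h$ and $h'$ preserve area and are mutually inverse. Thus the set $\mathcal H$ of limit points of $(\Phi_N)$ consists of area-preserving bi-Lipschitz homeomorphisms, and it is compact in the uniform metric.

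If $\Phi_{N_i}\to h$, then $\Phi_{N_i+1}\circ f\to g\circ h$. Hence $\Phi_{N_i+1}$ converges to an element $Sh\in\mathcal H$, determined by
$$(Sh)\circ f=g\circ h.$$
Considering limit points of $\Phi_{N_i-1}$, we see that $S$ maps $\mathcal H$ onto itself.

We claim that $\mathcal H$ is finite. Take $\varepsilon$ and $\kappa$ from the last assertion of Proposition~\ref{repel}, applied to $g$. Let $h,\tilde h\in\mathcal H$ be at uniform distance at most $\varepsilon$. For every $x$, the maps $S^kh$ and $S^k\tilde h$, $0\le k\le n$, identify the tree of $x$ with the trees of $(S^nh)x$ and $(S^n\tilde h)x$. This gives a coupling of these two points under which corresponding leaves are always $\varepsilon$-close. Hence
$$\sup_x|(S^nh)x-(S^n\tilde h)x|\le e^{-\kappa n}$$
for all sufficiently big $n$, uniformly in $h,\tilde h$. If $\mathcal H$ is covered by $M$ sets of diameter $\varepsilon$, then $\mathcal H=S^n\mathcal H$ is covered by $M$ sets of diameter $e^{-\kappa n}$. So $\mathcal H$ has at most $M$ elements, and $S$ permutes them.

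Let $h^{(N)}$ be an element of $\mathcal H$ nearest to $\Phi_N$ in the mean. Its distance from $\Phi_N$ tends to zero, and
$$\int|\Phi_{N+1}-Sh^{(N)}|\,d\mu\le\Lambda\int|\Phi_N-h^{(N)}|\,d\mu .$$
Therefore $h^{(N+1)}=Sh^{(N)}$ for all big $N$. Thus $h^{(N)}$ eventually coincides with a periodic sequence $h_N=S^Nh_0$, and this sequence has the required properties.
\end{proof}

\begin{Rem}
If $\Phi$ is a metric isomorphism of the endomorphisms themselves, then $\Phi_n=\Phi$ for all $n$. Hence {\it every metric isomorphism between nowhere special maps coincides almost everywhere with a bi-Lipschitz homeomorphism}. Their natural extensions, on the other hand, are classified by entropy, by Ornstein's theorem. In the classical rigidity theorem for expanding circle maps \cite{SS}, the information is carried by the Jacobian, that is, by finite invariants of the filtration. In our setting all finite invariants are the same.
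\end{Rem}

\subsection{Genericity and examples}

\begin{Prop}\label{generic}
Nowhere special maps form an open and dense subset of $\A_d$ in the $C^2$ topology.
\end{Prop}

\begin{proof}
Openness follows from the compactness of $\T$ and the continuity of $E^u(b)$ in the map and the point.

For density we use a transversality argument of the kind used in \cite{Ts}. Fix $f$ and a point $x$. At most one preimage of $x$ is periodic. Choose a nonperiodic one, $y$. All points of the tree of $y$ are distinct and differ from $x$. Take four points $p_0,\dots,p_3$ of $f^{-2}y$ and pasts $b^0,\dots,b^3$ of $x$ through them. Then $p_i$ occurs once in $b^i$ and does not occur in the other three pasts.

For $i=1,2,3$ let $\Delta_i$ be the signed angle between $E^u(b^i)$ and $E^u(b^0)$. Let $X_i$ be a divergence-free vector field that generates rotations near $p_i$ and is cut off at a small radius $r$, so that $\|X_i\|_{C^0}=O(r)$. By \eqref{var}, as $r\to0$ the derivative of $(\Delta_1,\Delta_2,\Delta_3)$ along $(X_1,X_2,X_3)$ tends to an invertible diagonal matrix. So it is invertible for small $r$, and it stays invertible on a disc around $x$.

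Cover $\T$ by finitely many such discs, with invertibility on their closures. Let $\psi_t$, $t\in\mathbb R^M$, be the composition of the flows of all the fields used. For $t$ near zero and $x$ in any one of the discs, the map $(t,x)\mapsto(\Delta_1,\Delta_2,\Delta_3)$ is a $C^1$ submersion. Its zero set is a manifold of dimension $M-1$, so its projection to $\mathbb R^M$ has measure zero. Hence $f\circ\psi_t$ is nowhere special for almost all small $t$.
\end{proof}

1. Here is a real-analytic dyadic example:
$$f_t\begin{pmatrix}u\\v\end{pmatrix}=\begin{pmatrix}3&1\\1&1\end{pmatrix}\begin{pmatrix}u\\v+t\sin2\pi u\end{pmatrix}.$$
Since $Df_0$ is constant, the second summand of \eqref{var} is absent. The angular velocity of $E^u(b)$ is a nonzero multiple of
$$\sum_{k\ge1}q^k\cos2\pi u(b_k),\qquad q=\frac{2-\sqrt2}{2+\sqrt2}<\frac12 .$$
If this sum were independent of the past at some point, the same would hold at all its iterated preimages. These are dense, so it would hold everywhere. But the origin has preimages $(0,0)$ and $(1/2,1/2)$. There the first terms differ by $2q$, while the remaining terms differ by at most $2q^2/(1-q)<2q$. By compactness, $f_t$ is nowhere special for all small $t\ne0$. Its filtration is therefore ergodic and nonstandard.

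2. The map $f_t$ is odd, so $f_t$ and $-f_t$ have the same filtration. They are not conjugate, because their linear parts have different traces. Thus the period in Theorem~\ref{rigid} cannot always be taken equal to one.

3. A bi-Lipschitz conjugacy preserves Lyapunov exponents. Hence, for nowhere special maps, {\it the countable set of exponents of periodic orbits is an invariant of the filtration}. By local area-preserving perturbations, include such a map in a two-parameter family along which the exponents of two periodic orbits vary independently. Each isomorphism class meets this family in a countable set. The continuous function $\lambda$ has an uncountable level set in it, since a countable set cannot separate a planar domain. So there are uncountably many maps with isomorphic natural extensions and pairwise nonisomorphic filtrations.

\section{Nonstandardness: entropy and remaining questions}

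Proposition~\ref{repel} and the proof of Proposition~\ref{micro} describe the metric triples $(\T,\mu,\rho_n)$ of a nonspecial map. Outside a set of small measure, a small $\rho_n$-ball lies between Euclidean discs of radii $e^{-(\lambda\pm\eta)n}$. So the $\varepsilon$-entropy of these triples, which is the secondary entropy of \cite{V,VG}, grows linearly in $n$, at a rate that tends to $2\lambda$ as $\varepsilon\to0$. By Example~3, this invariant is far from complete.

Theorem~\ref{rigid} does not cover maps that have both special and nonspecial points. For them we have proved ergodicity, nonstandardness, and the invariance of $\lambda$, but not rigidity. It is also natural to ask for a classification in higher dimensions, and for the maps with constant Jacobian among the nonuniformly hyperbolic examples of \cite{ACS}. The latter satisfy $\min a_m>0$, which is all that the repulsion argument needs, so their filtrations are nonstandard as well.

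\end{document}
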